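# Activity, elevation and route length: A limit law for the slime mould automaton on random terrains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Slime mould *Physarum polycephalum* finds routes across three-dimensional terrain. Adamatzky imitated this with an excitable cellular automaton whose elevation threshold is adjusted to keep about $\epsilon$ cells excited. In his simulations the routes shortened as $\epsilon$ grew, and then stabilised. Is this a law? We study terrains with independent elevations, a destination at distance $n$, activity $\epsilon\sim an$ and threshold steps of order $1/\epsilon$. We prove that the wave survives and tunes its threshold to the percolation threshold. Its route is asymptotically shortest for $a\ge2$, and otherwise has length between $ca^{-\gamma}n$ and $Cn/a$. If the automaton averages its activity over a window that grows, however slowly, the length is $(\ell(a)+o(1))n$ almost surely. We give the equation for $\ell$ and prove that $\ell$ decreases strictly until it reaches a plateau. We also build terrains on which higher activity gives an arbitrarily longer route.

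## 1. Introduction

A route across mountains is a compromise between distance and climbing. How does a growing organism with no map strike this compromise? Plasmodium of *P. polycephalum* solves mazes [14], and flow models of its tubes provably find shortest paths in a given graph [6]. Adamatzky [1] grew it on 3D models of the USA and Germany, and found routes that were longer than on flat agar and varied between experiments. He attributed the variation to the activity of the plasmodium and supported this with an excitable automaton. His Finding 5 says that the automaton's path gets shorter as its activity $\epsilon$ increases. The evidence was simulation on two satellite images. Later models of slime mould on terrain were also assessed by simulation [13, 18].

A similar feedback was proposed earlier by Alencar, Andrade and Lucena [4]. They grew a percolation cluster, adjusted the occupation probability according to the size of its front, and observed numerically that the probability approaches the critical value. Rigorous self-organisation is known for invasion percolation [9] and for the static feedback models of Cerf and Forien [8]. For a fixed threshold, the wave obeys a shape theorem [5, 12]. These results do not cover a threshold driven by the wave itself. We know of no earlier limit theorem for such a wave.

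We prove one, and deduce a quantitative form of Finding 5 of [1]. There are two difficulties. The threshold depends on the terrain, so we need a shape theorem valid for all threshold histories at once. The threshold also responds to the size of the front, which a shape theorem does not determine; in first-passage percolation, Damron, Hanson and Lam [10] obtained the order of this size at most times. We identify its exact asymptotic value, at most times, after averaging over an arbitrarily slowly growing window.

Section 2 defines the model. Section 3 derives the findings from two propositions, which Sect. 4 proves. Section 5 shows that some assumption on the terrain is necessary, and Sect. 6 discusses what remains open.

## 2. Methods

**The automaton.** Cells are the points of $\mathbb Z^2$, and $|\cdot|$ is the $\ell^1$ norm. Cells $x,y$ are neighbours if $|x-y|=1$. Cell $x$ has elevation $\rho_x$. At step 0 only the origin is excited. A cell not previously excited becomes excited at step $j+1$ if a neighbour is excited at step $j$ and $\rho_x<\theta^j$. It stays excited for one step.

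Let $T(x)$ be the step at which $x$ is excited, with $T(x)=\infty$ if there is none. Let $S^j$ be the number of cells excited at step $j$, and put $\bar S^j=(S^{j-m+1}+\dots+S^j)/m$. The threshold obeys

$$
\theta^{j+1}=\begin{cases}\theta^j+\delta,&\bar S^j<\epsilon,\\ \theta^j-\delta,&\bar S^j>\epsilon+d,\\ \theta^j,&\text{otherwise.}\end{cases}\tag{1}
$$

With memory $m=1$ this is the rule of [1, Sect. 4]. We follow the text of that section; its displayed formula has the two signs exchanged.

A *route* to $x$ is traced backwards by moving each time to a neighbour excited one step earlier. It is self-avoiding and has $T(x)$ steps, which we take as its length. (In [1], the backward directions are averaged when there are several.)

**Terrain and scaling.** Except in Sect. 5, the elevations are independent and uniform on $[0,1)$. We let $\epsilon\to\infty$ with

$$\theta^0=1,\qquad \delta=\kappa/\epsilon,\qquad d=o(\epsilon),\qquad 1\le m=o(\epsilon),$$

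where $\kappa\ge2$ is fixed. A single cell may never be excited, so the destination is an area. For a direction $x\in\mathbb R^2$ with $|x|=1$, put

$$L=\min\{T(y):|y-nx|\le\sqrt n\}.$$

An unobstructed wave has $L\sim n$.

**Percolation.** A cell is *$p$-open* if $\rho_x<p$, and *closed* otherwise. Let $p_c\in[\frac12,1)$ be the site percolation threshold. For $p>p_c$, let $\mathcal C_p$ be the unique infinite open cluster, $\pi(p)$ its density, and $D_p$ the graph distance in it. The prefix $*$ refers to adjacency with eight neighbours. Write $\Lambda_r=[-r,r]^2\cap\mathbb Z^2$. We use three published results.

- **(F1)** The function $\pi$ is continuous and $\pi(p_c)=0$. There are constants $c,C,\beta_0>0$ such that, for $p_c<p\le1$, the closed $*$-cluster of a cell has at least $k$ cells with probability at most $C\exp(-c(p-p_c)^{\beta_0}k)$. See [16]; the tail bound combines the power bound on mean cluster size in [15, Ch. 8] with [3].
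- **(F2)** For $p>p_c$ there is a norm $\mu_p\ge|\cdot|$, with the symmetries of the lattice, such that $D_p(0,y)=\mu_p(y)+o(|y|)$ as $y\to\infty$ in $\mathcal C_p$, almost surely on $\{0\in\mathcal C_p\}$ [12, Theorem 1.5 and Sect. 2.1].
- **(F3)** There is $s>1$ such that the probability that a square of side $3r$ contains a $p_c$-open path of diameter at least $r$ with fewer than $r^s$ cells tends to zero as $r\to\infty$ [2, Theorem 1.3].

Let $B_p$ be the unit ball of $\mu_p$. For $p\ge1$ we have $\pi(p)=1$, and $B_p=B_1$ is the $\ell^1$ ball.

**Profiles.** Let $V$ be the mixed area of convex sets. It is monotone and linear in each argument, and $V(B_1,B_1)=2$. Put

$$F(K,q)=2\pi(q)V(K,B_q).$$

By (1), the functions $t\mapsto\theta^{\lfloor\epsilon t\rfloor}$ have locally uniformly convergent subsequences. We call any limit $p(t)$ a *profile*. It is $\kappa$-Lipschitz. Let $t_*\le\infty$ be the first time at which $p=p_c$. For $t<t_*$ define

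$$
K_t=\int_0^tB_{p(s)}\,ds,\qquad \Phi(t)=F(K_t,p(t)),\qquad \tau(z)=\inf\{t:z\in K_t\}.
$$

Here $K_t$ is the convex set of all points $\int_0^t v(s)\,ds$ with $v(s)\in B_{p(s)}$. Its support function is the integral of those of the $B_{p(s)}$. Let $R_t$ be its extent along the horizontal axis. Symmetry and the linearity of $V$ give

$$
\begin{gathered}
R_tB_1\subset K_t\subset[-R_t,R_t]^2,\qquad \dot R_t=1/\mu_{p(t)}(e_1),\\
\tfrac{d}{dt}\operatorname{area}K_t=2V(K_t,B_{p(t)})\le8R_t .
\end{gathered}\tag{2}
$$

Finally, put $\omega(\eta)=\eta\log(e/\eta)$ for $\eta\le1$ and $\omega(\eta)=\eta$ for $\eta\ge1$. We use Osgood's lemma: if a bounded function $\lambda\ge0$ satisfies $\lambda(t)\le\lambda_0+C\int_0^t\omega(\lambda)$ on a bounded interval, then $\sup\lambda$ is at most a quantity that tends to zero with $\lambda_0$.

## 3. Results

The findings rest on two propositions, proved in Sect. 4.

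**Proposition 1.**

(a) For $p_c<p_0\le p\le q\le1$ we have $\mu_q\le\mu_p\le(1+C\omega(q-p))\mu_q$, where $C$ depends only on $p_0$.

(b) There are $c,\beta_1>0$ with $\mu_p(e_1)\ge c(p-p_c)^{-\beta_1}$ for $p_c<p\le1$.

(c) $\mu_p(e_1)>1$ for $p_c<p<1$.

**Proposition 2.** There are constants $c_0,\beta_2>0$ such that, for almost every terrain, the following holds for every profile, along the subsequence defining it, and for every $t_1<t_*$.

(a) Uniformly over cells with $T(y)\le\epsilon t_1$, we have $T(y)=\epsilon\tau(y/\epsilon)+o(\epsilon)$. For fixed $t<t_1$, every point of $\epsilon K_t$ is within $O(\log\epsilon)$ of such a cell.

(b) $\epsilon^{-2}\sum_{j\le\epsilon t_1}S^j\to\int_0^{t_1}\Phi$.

(c) If $m\to\infty$, then $\bar S^{\lfloor\epsilon t\rfloor}/\epsilon\to\Phi(t)$ in $L^1(0,t_1)$.

(d) Let $p_c<q<1$. Suppose that $p>q$ on $I=[s,s']\subset(0,t_1)$ and $R_{s'}\le2R_s$. Then $\bar S^j<c_0(q-p_c)^{\beta_2}R_s\epsilon$ for at most a fraction $\frac14+o(1)$ of the steps $j\in\epsilon I$.

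The start of the run is explicit. As long as the threshold is at least 1, the wave is a full diamond and $S^j=4j$ for $j\ge1$. The threshold therefore rises until step $\epsilon/4+o(\epsilon)$ and then falls. Every profile satisfies

$$
p(t)=1+\kappa\min(t,\tfrac12-t),\qquad K_t=tB_1\qquad(0\le t\le\tfrac12).\tag{3}
$$

Our first finding holds for every memory, including the original rule $m=1$.

**Finding 1.** *The automaton survives, tunes itself to the percolation threshold, and pays a power-law price for low activity. More precisely, there are $c,C,\gamma>0$ such that, almost surely:*

*(i) every profile has $p(t)>p_c$ for all $t$, and $p(t)\le p_c+Ct^{-\gamma}$ for $t\ge C$;*

*(ii) if $\epsilon/n\to a$, then $L/n\to1$ for $a\ge2$, while for $0<a\le2$*

$$ca^{-\gamma}\le\liminf L/n\le\limsup L/n\le C/a .$$

*Proof.* Let $I\subset(0,t_*)$ be a compact interval. By Proposition 2(b) and Markov's inequality, at most $\epsilon(\int_I\Phi+o(1))$ steps in $\epsilon I$ have $\bar S^j\ge\epsilon$. At all other steps the threshold rises. Hence

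$$\dot p\ge\kappa(1-2\Phi)\quad\text{a.e.}\tag{4}$$

Since $K_t\subset tB_1$, we have $\Phi(t)\le4t\pi(p(t))$. If $t_*$ were finite, (4) and (F1) would make $p$ increase just before $t_*$, which is impossible. So $t_*=\infty$.

Proposition 2(d), applied on short intervals, gives

$$\dot p\le-\kappa/2\quad\text{a.e. where }c_0(\min(p,1)-p_c)^{\beta_2}R_t>1.\tag{5}$$

Put $R^*=2/(c_0(1-p_c)^{\beta_2})$. During an excursion of $p$ above 1 we have $\dot R=1$, so (5) applies once the excursion has lasted for time $R^*$. Thus $p\le1+\kappa R^*$ always. Integrating (4), and using $\int_0^t\Phi\le\operatorname{area}K_t\le4R_t^2$, we obtain

$$t\le R^*+8R_t^2,\qquad\text{and so}\qquad\tau(z)\le R^*+8|z|^2.\tag{6}$$

For large $t$, (6) gives $R_s\ge\sqrt t/5$ on $[t/2,t]$. On this interval (5) applies whenever $p>p_c+Ct^{-1/(2\beta_2)}$. Descent from $1+\kappa R^*$ takes time at most $2R^*+1$, so $p(t)\le p_c+Ct^{-1/(2\beta_2)}$. This proves (i).

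Proposition 1(b) and (2) now give $\dot R_t\le Ct^{-\beta_1/(2\beta_2)}$ for large $t$. After decreasing $\gamma$, we have $R_t\le Ct^{1/(1+\gamma)}$ for $t\ge\frac12$. Since $|z|\le2R_{\tau(z)}$, it follows that $\tau(z)\ge c|z|^{1+\gamma}$ for $|z|\ge\frac12$.

By Proposition 2(a), along a subsequence defining a profile,

$$L/n\to a\,\tau(x/a).\tag{7}$$

Part (ii) follows from (3) and the two bounds on $\tau$. ∎

To state the exact law, note that $\pi(q)/q$ is nondecreasing on $(0,1]$. It is the probability that a neighbour of the origin starts an infinite open path avoiding the origin. Hence $F(K,q)/q$ is nondecreasing in $q$.

If $K\supset\frac12B_1$, then $F(K,\cdot)$ increases continuously and strictly on $(p_c,1]$ from $0$ to at least $2$. Let $G(K)\in(p_c,1)$ be the unique solution $q$ of

$$2\pi(q)V(K,B_q)=1 .$$

This is the threshold at which a front of shape $K$ has exactly the prescribed activity.

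**Finding 2.** *Let $m\to\infty$, however slowly. Almost surely the rescaled threshold converges to the unique continuous solution $p>p_c$ of (3) and*

$$
p(t)=\max\Big\{1-\kappa\big(t-\tfrac12\big),\ G\Big(\int_0^tB_{p(s)}\,ds\Big)\Big\}\qquad(t\ge\tfrac12).\tag{8}
$$

*If $\epsilon/n\to a\in(0,\infty)$, then almost surely $L/n\to\ell(a):=a\,\tau(x/a)$.*

*Proof.* We first show that, for $\lambda\ge0$,

$$K'\subset(1+\lambda)K\quad\Longrightarrow\quad G(K)\le(1+\lambda)G(K').\tag{9}$$

Write $g=G(K)$ and $g'=G(K')$. If $g>g'$, then

$$1=F(K,g)\ge\frac g{g'}F(K,g')\ge\frac{g}{g'(1+\lambda)},$$

which proves (9).

Take any profile. For $\frac12\le t\le t'$ we have $K_t\subset K_{t'}\subset(1+2(t'-t))K_t$. By (9), $g(t)=G(K_t)$ is nonincreasing and 2-Lipschitz.

By Proposition 2(c) and (1), $\dot p=\kappa$ where $\Phi<1$, and $\dot p=-\kappa$ where $\Phi>1$. For $t\ge\frac12$ these are the sets $\{p<g\}$ and $\{p>g\}$. Since $\kappa\ge2$, the profile descends from $p(\frac12)=1$ with slope $-\kappa$ until it meets $g$, and then stays on $g$. This is (8).

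For uniqueness, take two solutions $p,p'$. Let $\lambda(t)$ be the least number such that each of $K_t,K'_t$ lies in $1+\lambda(t)$ times the other. By (8) and (9), $|p-p'|\le\lambda$. On a bounded interval both solutions stay away from $p_c$, and both shapes contain $\frac12B_1$. Proposition 1(a) therefore gives $\lambda(t)\le C\int_{1/2}^t\omega(\lambda)$. Osgood's lemma gives $\lambda=0$.

So there is only one profile, and it is deterministic. Now apply (7). ∎

**Finding 3.** *The limiting route length decreases with activity and then stabilises. There is $a_c\in(0,2]$ such that the continuous function $\ell$ is strictly decreasing on $(0,a_c]$ and equals 1 on $[a_c,\infty)$. Along a lattice axis, $a_c=2$.*

*Proof.* By (3) and (8), the balls $B_{p(t)}$ never grow. Hence $K_{rt}\subset rK_t$ for $r>1$, and $\tau(rz)\ge r\tau(z)$. This says that $\ell$ is nonincreasing. It is continuous because $\tau$ is.

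Suppose that $\tau(rz)=r\tau(z)$ with $r>1$ and $z\ne0$. Put $t=\tau(z)$, and let $\nu$ be an outward normal of $K_t$ at $z$. Let $h(s)$ be the support function of $B_{p(s)}$ at $\nu$. Then

$$r\int_0^th=rz\cdot\nu\le\int_0^{rt}h .$$

As $h$ is nonincreasing, it is constant on $(0,rt)$, and by (3) it equals $\|\nu\|_\infty$. Thus $t\|\nu\|_\infty=z\cdot\nu\le|z|\,\|\nu\|_\infty$, so $\tau(z)=|z|$. Therefore $\ell$ decreases strictly wherever it exceeds 1.

Finding 1 gives $0<a_c\le2$. For $t>\frac12$ we have $p(t)<1$, so $\dot R_t<1$ by Proposition 1(c). Hence $a_c=2$ on an axis. ∎

The simulations in [1] use one step size for several activities. With a common step $\delta=\kappa'/n$, the parameter $\kappa=\kappa'a$ varies with $a$. This has little effect when $\kappa'$ is large.

Indeed, the first term in (8) is inactive after time $\frac12+\frac1{2\kappa}$, and $\pi(p(t))\ge1/(4t)$ for $t\ge\frac12$ whatever $\kappa$ is. For two parameters at least $\kappa$, the uniqueness estimate becomes $\lambda\le C/\kappa+C\int\omega(\lambda)$. So as $\kappa\to\infty$, $\ell$ converges to the curve of the parameter-free law $p(t)=G(K_t)$, $t>\frac12$. The proof of Finding 3 applies to that curve as well. Each of its strict inequalities therefore holds for a common step once $\kappa'$ is large.

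## 4. Understanding the wave via percolation

We repeatedly use the ergodic theorem in the following form. If $f(y)$ is a stationary integrable function of the terrain, then almost surely

$$N^{-2}\sum_{y\in NA}f(y)\to\operatorname{area}(A)\,\mathbb Ef(0)$$

for all bounded sets $A$ with null boundary.

### 4.1. Detours around high ground

For a finite set $A$, let $Z(A)$ be the number of cells in the closed $*$-clusters that meet $A$. If these clusters are explored one at a time, each is dominated by an independent copy of a single cluster. By (F1),

$$\mathbb E\,e^{cZ(A)}\le e^{C\#A},\tag{10}$$

uniformly for $p\ge p_0>p_c$.

If $\sigma$ is any lattice path joining $x,y\in\mathcal C_p$, then

$$D_p(x,y)\le\operatorname{length}(\sigma)+8Z(\sigma).\tag{11}$$

To see this, take the first closed $*$-cluster $W$ met by $\sigma$. Its exterior boundary is open and connected [15, 17]. The cells of $\sigma$ just before its first visit to $W$ and just after its last visit lie on that boundary, because both are joined to infinity off $W$. Connect them along the boundary and continue. This is the planar form of the detour argument of Antal and Pisztora [5].

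Let $\hat y$ be the cell of $\mathcal C_p$ nearest to $y$, with ties broken in a translation-invariant way. For $w\in\mathbb Z^2$ put $X_w(y)=D_p(\hat y,\widehat{y+w})$.

**Lemma.** Fix $p>p_c$. Almost surely, for every $R$, the following holds as $N\to\infty$.

(a) Every connected set that meets $\Lambda_{RN}$ and has diameter at least $C\log N$ meets $\mathcal C_p$.

(b) Uniformly for $x,y\in\mathcal C_p\cap\Lambda_{RN}$,

$$D_p(x,y)\le C(|x-y|+\log N),\qquad D_p(x,y)=\mu_p(x-y)+o(N).$$

Moreover, $X_w(0)$ is integrable. There are absolute constants $C,\beta_2$ with $\mathbb E(|\hat0|+X_{e_1}(0))^2\le C(p-p_c)^{-\beta_2}$ for $p_c<p\le1$.

*Proof.* The case $p\ge1$ is trivial. Put $\xi=(p-p_c)^{-\beta_0}$. By (F1), with probability at least $1-C(r+\xi)e^{-cr/\xi}$, no closed $*$-path crosses $\Lambda_{2r}\setminus\Lambda_r$ and no closed $*$-circuit surrounds $\Lambda_r$. The annulus then contains an open circuit belonging to $\mathcal C_p$. Take $r$ a large multiple of $\log N$, and apply Borel–Cantelli to all translates centred in $\Lambda_{RN}$. This proves (a).

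The first bound in (b) follows from (10), (11) and Borel–Cantelli. For the second, fix $\eta>0$. Call $x\in\mathcal C_p$ regular if $|D_p(x,y)-\mu_p(x-y)|\le\eta|x-y|+M$ for all $y\in\mathcal C_p$. By (F2), regular cells have positive density for large $M$. By the ergodic theorem, every point of $\Lambda_{RN}$ is within $o(N)$ of one. Combine this with the first bound and let $\eta\to0$.

Finally, if $\hat0,\hat w\in\Lambda_r$, then (11) gives $X_w(0)\le4r+8Z(\Lambda_r)$. Also $\|Z(\Lambda_r)\|_4\le Cr^2\xi$ by (F1). The annulus estimate bounds the tail of the least such $r$. Summing over $r$ with the Cauchy–Schwarz inequality bounds the second moments by a power of $\xi$. ∎

### 4.2. Proof of Proposition 1

For bond percolation, (a) is due to Dembin [11] and was improved to a Lipschitz bound by Cerf and Dembin [7]. We give a short proof for the planar site model.

**(a)** The first inequality follows from $D_q\le D_p$. For the second, put $\eta=q-p$ and fix $v$ with $|v|=1$. Take a shortest $q$-open path between the cells of $\mathcal C_q$ nearest to $0$ and $Nv$, chosen as a function of the $q$-open set. Extend it by $O(\log N)$ steps to join the corresponding cells of $\mathcal C_p$. With high probability its length is $\mu_q(v)N+o(N)$. The length plus the distance of its start from $0$ is then at most $N'=C_1N$, with $C_1$ depending only on $p_0$.

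Given the $q$-open set, the cells of the original path are $p$-closed independently with probability $\eta/q\le2\eta$. With high probability the $p$-closed cells of the extended path can therefore be listed as $a_1,\dots,a_k$, repetitions allowed, where

$$k=\lceil3\eta N'\rceil,\qquad a_0=0,\qquad\sum_i|a_i-a_{i-1}|\le N'.$$

The number of such lists is at most

$$e^{\eta N'}\Big(\sum_{y\in\mathbb Z^2}e^{-\eta|y|}\Big)^k\le e^{C\omega(\eta)N}.$$

By (10) and a union bound, with high probability all of them have $Z\le C'\omega(\eta)N$. Now (11) gives $\mu_p(v)\le\mu_q(v)+8C'\omega(\eta)$.

**(b)** It suffices to consider $p$ near $p_c$. Tile the plane with blocks of side $r=\lfloor c_1(p-p_c)^{-1/2}\rfloor$. Call a block slow if the concentric square of side $3r$ contains no $p$-open path of diameter at least $r$ with fewer than $r^s$ cells.

The configurations at levels $p$ and $p_c$ differ in that square with probability at most $9c_1^2$. By (F3), the probability $\zeta$ that a block is not slow can be made as small as we wish.

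The blocks fall into nine classes, each with disjoint enlarged squares. There are at most $C^k$ connected sets of $k$ blocks containing the block of the origin. Each has at least $k/2$ blocks that are not slow with probability at most $2^k\zeta^{k/18}$. So for small $\zeta$, almost surely every large such set has at least $k/2$ slow blocks.

An open path from $0$ to distance $N$ visits $k\ge cN/r$ blocks. It has at least $r^s$ cells in each of $k/18$ disjoint enlarged squares. Hence $\mu_p(e_1)\ge cr^{s-1}$.

**(c)** A path of at most $(1+\eta)N$ steps from $0$ to within $\eta N$ of $Ne_1$ has at most $2\eta N$ steps that do not go east. The exponential growth rate of the number of such paths tends to zero with $\eta$. Each is open with probability at most $p^{(1-\eta)N}$. For small $\eta$, with high probability none is open. ∎

### 4.3. The shape of the wave

Fix a terrain for which the Lemma holds at every rational level above $p_c$. Assume also that the ergodic theorem holds for the countably many stationary functions used below. The rest of the argument is deterministic, so it does not matter how the threshold depends on the terrain.

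Fix a profile, a time $t_2\in(t_1,t_*)$, and a rational $q_0$ with $p_c<q_0<\min_{[0,t_2]}p$.

**Proof of Proposition 2(a).** Up to step $\epsilon t_2$, cells of $\mathcal C_{q_0}$ are always below the threshold. So $\min(T,\epsilon t_2)$ changes by at most one between neighbours in $\mathcal C_{q_0}$. By the Lemma and Arzelà–Ascoli, along a further subsequence there is a Lipschitz function $u$ such that

$$\min(T(y),\epsilon t_2)=\epsilon u(y/\epsilon)+o(\epsilon)\tag{12}$$

locally uniformly on $\mathcal C_{q_0}$. By (3), $u(0)=0$.

Equation (12) extends to every cell with $T(y)\le\epsilon t_2$. Indeed, the last $\lceil\log^3\epsilon\rceil$ cells of its route form a connected set of diameter much larger than $\log\epsilon$, so one of them lies in $\mathcal C_{q_0}$. Shorter routes satisfy (12) trivially.

We next prove the following property.

> **(P)** Let $J\subset[0,t_2)$ be a compact interval, and let $q$ be rational with $p_c<q<\min_Jp$. For large $\epsilon$, every $y\in\mathcal C_q$ with $u(y/\epsilon)\in J$ is excited by step $\epsilon t_2$. For two neighbouring such cells, $T$ differs by at most one.

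By the Lemma, $y$ is joined to $\mathcal C_{q_0}$ by a $q$-open path of length $O(\log\epsilon)$. Its end in $\mathcal C_{q_0}$ is excited, by (12). Again by (12), any cell of this path that is excited by step $\epsilon t_2$ is excited while the threshold exceeds $q$. The next cell is then excited at most one step later. Induction along the path proves the first assertion, and the same observation proves the second.

Suppose that $u(z)<t_2$ and $q<p(u(z))$ is rational. By (P) and the Lemma, $u(z')-u(z'')\le\mu_q(z'-z'')$ for $z',z''$ near $z$.

Take a curve $z(t)=\int_0^tv$ with $v(s)\in B_{p(s)}$, and put $f(t)=u(z(t))$. Let $q\uparrow p(f(t))$ and use Proposition 1(a). For almost every $t\le t_2$ with $f(t)<t_2$,

$$f'(t)\le\mu_{p(f(t))}(v(t))\le1+C\omega(|f(t)-t|).$$

Where $f=t_2$, we have $f'=0$ almost everywhere. Osgood's lemma, applied to $(f(t)-t)_+$, gives $f(t)\le t$. Thus $u\le\tau$.

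Conversely, let $u(z)<t_2$, and take an excited cell within $O(\log\epsilon)$ of $\epsilon z$. Cut its route into pieces of $\lfloor\eta\epsilon\rfloor$ steps. The piece starting near step $\epsilon s$ is $q$-open for a rational $q$ between $p(s)+2\kappa\eta$ and $p(s)+3\kappa\eta$.

By the Lemma, this piece either has diameter $O(\log\epsilon)$ or lies in $\mathcal C_q$. In both cases its displacement belongs to $(\eta+o(1))\epsilon B_q$. Add the displacements, let $\epsilon\to\infty$, and then let $\eta\to0$. This gives $z\in K_{u(z)}$.

Hence $u=\min(\tau,t_2)$, whichever further subsequence was chosen. Part (a) follows from (12) and part (a) of the Lemma. ∎

**Proof of Proposition 2(b).** Let $0\le s<s'\le t_1$, and choose rationals $q,q'>p_c$ with $q<p<q'$ on $[s,s']$. By part (a), the cells excited between steps $\epsilon s$ and $\epsilon s'$ lie within $o(\epsilon)$ of $\epsilon(K_{s'}\setminus K_s)$.

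Apart from the cells with very short routes, they belong to $\mathcal C_{q'}$, since the last $\lceil\log^3\epsilon\rceil$ cells of each route are $q'$-open. By (P), they include all cells of $\mathcal C_q$ in that region, apart from $o(\epsilon^2)$ cells near its boundary.

By the ergodic theorem, their number divided by $\epsilon^2$ lies asymptotically between $\pi(q)$ and $\pi(q')$ times $\operatorname{area}(K_{s'}\setminus K_s)$. Sum over a fine partition of $[0,t_1]$, and use (2) and the continuity of $\pi$. ∎

### 4.4. The activity of the wave

We count excited cells along lines that cross the front. Let $J\subset(0,t_2)$ be a compact interval on which $p>q$, with $q>p_c$ rational. Let $I$ be a compact interval in the interior of $J$. Define $\hat y$ and $X_w$ using $\mathcal C_q$.

A *chain* is a finite sequence $y,y+w,y+2w,\dots$ of cells with $\tau(\cdot/\epsilon)\in J$, which starts with $\tau$ below $I$ and ends with $\tau$ above $I$, both by a fixed margin. For $j\in\epsilon I$, *select* the last cell $y$ of the chain with $T(\hat y)\le j$. By (P), applied on a slightly larger interval,

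$$T(\hat y)\le j<T(\widehat{y+w})\le T(\hat y)+X_w(y).\tag{13}$$

So $y$ is selected for at most $X_w(y)$ values of $j$. Also $X_w(y)=O(\log\epsilon)$, so $\tau(y/\epsilon)=j/\epsilon+o(1)$.

Suppose that cells are classified as good or bad in a translation-invariant way. For a family of disjoint chains in direction $w$, let $N_j$ be the number whose selected cell at step $j$ is bad. The ergodic theorem gives

$$
\sum_{j\in\epsilon I}N_j\le\epsilon^2\Big(\operatorname{area}\{\tau\in I\}\;\mathbb E[X_w(0);\,0\text{ is bad}]+o(1)\Big).\tag{14}
$$

**Proof of Proposition 2(d).** By increasing $q$ slightly we may assume that it is rational. Take $w=e_1$. Call $y$ good if $|\hat y-y|+X_{e_1}(y)\le M$, where

$$M=\big\lceil128\,\mathbb E(|\hat0|+X_{e_1}(0))^2\big\rceil\le C(q-p_c)^{-\beta_2}.$$

The expectation in (14) is then at most $1/128$.

Take one chain in the right half of each row at height at most $R_s\epsilon/2$ in absolute value. By (2), these half-rows cross $\{\tau\in I\}$, and $\operatorname{area}\{\tau\in I\}\le16R_s|I|$. Hence $\sum_jN_j\le(R_s|I|/8+o(1))\epsilon^2$.

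By (13) and (P), a shortest $q$-open path from $\hat y$ to $\widehat{y+e_1}$ contains a cell excited exactly at step $j$. If the selected cell $y$ is good, that cell is within distance $M$ of the row. Therefore

$$S^j\ge\frac{R_s\epsilon-1-N_j}{2M+1}.$$

Both estimates pass to moving averages, apart from $m=o(\epsilon)$ steps at the end of the interval. By Markov's inequality, the moving average of $N_j$ exceeds $R_s\epsilon/2$ for at most a fraction $\frac14+o(1)$ of the steps. At the other steps, $\bar S^j\ge R_s\epsilon/(6M+3)$. ∎

**Proof of Proposition 2(c).** We prove a sharp lower bound on the activity. Part (b) then leaves no room for an excess.

Fix $t\in(0,t_1)$ and a small rational $\eta>0$. Choose a rational $q\in(p_c,p(t))$ with $F(K_t,q)>\Phi(t)-\eta$. The boundary formula for mixed area reads

$$2V(K_t,B_q)=\int_{\partial K_t}\sup_w\frac{w\cdot\nu}{\mu_q(w)}\,ds,$$

where $\nu$ is the outward unit normal and $w$ ranges over primitive integer vectors.

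The normal turns monotonically, so it is continuous off a countable set. We can thus choose finitely many disjoint closed arcs $\Gamma_i\subset\partial K_t$ and primitive vectors $w_i$ such that $w_i\cdot\nu>0$ for every outward normal on $\Gamma_i$, and

$$\pi(q)\sum_i\frac{b_i}{\mu_q(w_i)}>\Phi(t)-2\eta,\qquad b_i=\int_{\Gamma_i}w_i\cdot\nu\,ds.\tag{15}$$

For small $r>0$, the strips $\Gamma_i+[-r,r]w_i$ are disjoint, and $\tau$ on them stays in an interval $J$ on which $p>q$. Their inner ends have $\tau<t$ and their outer ends have $\tau>t$. Choose an interval $I$ around $t$ strictly between these values. After scaling by $\epsilon$, the $i$th strip splits into $(b_i+o(1))\epsilon$ chains in direction $w_i$.

Fix an integer $k$. For $w=w_i$, put $k'=\lfloor(1-\eta)k/\mu_q(w)\rfloor$. Call $y$ good if both of the following hold:

- $D_q(\hat y,\widehat{y+lw})\le k$ for $1\le l\le k'$;
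- at least $(1-\eta)\pi(q)k'$ of the cells $y+lw$, $1\le l\le k'$, belong to $\mathcal C_q$.

By the Lemma and Birkhoff's theorem for translation by $w$, a cell is good with probability tending to one as $k\to\infty$. Since $X_w(0)$ is integrable,

$$\alpha_k:=\sum_i\mathbb E[X_{w_i}(0);\,0\text{ is bad for }w_i]\longrightarrow0 .$$

Suppose that the cell selected on a chain at step $j$ is good. Each of the next $k'$ cells $y'$ has $T(\hat y')>j$, because the selected cell was the last one with $T(\hat y)\le j$. Each also has $T(\hat y')\le j+k$, by (P). So this chain contributes at least $(1-\eta)\pi(q)k'$ cells to $S^{j+1}+\dots+S^{j+k}$.

Write $S_k^j$ for this sum divided by $k$. For large $k$, (14) and (15) give

$$
\limsup_{\epsilon\to\infty}\frac1\epsilon\sum_{j\in\epsilon I}\Big(\Phi(t)-C\eta-\frac{S_k^j}{\epsilon}\Big)_+\le C'\alpha_k.\tag{16}
$$

Here $C$ depends only on $\max_{[0,t_1]}\Phi$, and $C'$ does not depend on $k$.

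Since $m\to\infty$, the value $\bar S^j$ is at least $1-k/m$ times the mean of the $\lfloor m/k\rfloor$ numbers $S_k^{j-k},S_k^{j-2k},\dots$. The positive part is convex and $m=o(\epsilon)$. So (16) also holds with $\bar S^j$ in place of $S^j_k$. Letting $k\to\infty$ shows that its left side is then zero.

Now cover compact subintervals of $(0,t_1)$ by finitely many such intervals $I$, use the continuity of $\Phi$, and let $\eta\to0$. This gives

$$\big(\Phi(t)-\bar S^{\lfloor\epsilon t\rfloor}/\epsilon\big)_+\to0\quad\text{in }L^1(0,t_1).$$

By part (b), the integral of $\Phi(t)-\bar S^{\lfloor\epsilon t\rfloor}/\epsilon$ also tends to zero. Hence the difference itself tends to zero in $L^1$. ∎

## 5. A scoping example on a designed terrain

Does higher activity shorten the route on every terrain? We return to the original rule $m=1$, with arbitrary fixed $\theta^0>0$, $\delta>0$ and $d\ge0$. As in [1], cells outside the country cannot be excited. Elevations may be any nonnegative numbers.

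**Finding 4.** *Let $\epsilon_1=4r$ with $r\ge1$ an integer, and let $\epsilon_2>\epsilon_1$. There are finite terrains on which the route at activity $\epsilon_2$ is longer than the route at activity $\epsilon_1$ by an arbitrarily large factor.*

*Proof.* Put $J=\lceil\epsilon_2/2\rceil$ and $N=r+J+4$, and take $h\ge2$. The country consists of:

- the diamond $|x|\le r$ and the cell $(-r-1,0)$;
- a western plain $\{g+(-i,j):i\ge0,\ i+|j|\le J\}$, entered at $g=(-r-2,0)$;
- an eastern road $\{(i,0):r<i\le N+1\}$, containing the cell $g'=(N,0)$ and ending at the destination $(N+1,0)$;
- a bypass formed by the cells $(N\pm1,j)$, $1\le j\le h$, and $(N,h)$.

All elevations are zero, except

$$\rho_g=\theta^0+(r+\tfrac12)\delta,\qquad\rho_{g'}=\theta^0+(N-\tfrac52)\delta .$$

At activity $\epsilon_1$, the threshold rises at every step except step $r$, when $S^r=\epsilon_1$. So $\theta^{r+1}=\theta^0+r\delta$, and $g$ is not excited. Later $\theta^{N-1}=\theta^0+(N-2)\delta$, and $g'$ is excited. The route has length $N+1$.

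At activity $\epsilon_2$, we have $\theta^{r+1}=\theta^0+(r+1)\delta$, so the wave enters the western plain. Then $S^{r+2+i}=2i+2$ for $0\le i\le J$. This is at least $\epsilon_2$ exactly when $i=J-1$ or $i=J$, and at these two steps the threshold does not rise. It stays positive throughout, but $\theta^{N-1}\le\theta^0+(N-3)\delta<\rho_{g'}$.

The wave therefore takes the bypass, and the route has length $N+1+2h$. Let $h\to\infty$. ∎

## 6. Discussion

The simulations in [1] suggested that a more active plasmodium builds a shorter route, up to a point. We have shown when and why the automaton behaves in this way. As the front lengthens, the feedback must lower the threshold to keep the activity fixed. A lower threshold means longer detours. Higher activity stretches this whole process in space, so the destination is reached at an earlier stage of it.

On terrain with independent elevations, this gives power-law bounds and a plateau for the original rule. With any growing memory it gives the exact law (8) and strict monotonicity. On a general terrain the conclusion is false, because extra activity can be spent on a region that leads nowhere. These are theorems about the model, and they do not test it against living plasmodium.

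Several questions remain. We have not proved the exact law for $m=1$. That would follow if one could exclude oscillations of $S^j$ over a bounded number of steps, coherent along the whole front. We have not treated threshold steps of fixed size, or correlated elevations such as those of real countries.

Our exponent $\gamma$ is also not sharp. Inserting the predicted density exponent $5/48$ and the numerical shortest-path dimension $1.13$ of critical percolation into $F(K_t,p)=1$ suggests that $\ell(a)$ grows roughly as $a^{-0.56}$ when $a\to0$. This last estimate is only a heuristic.
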